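\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\h}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\m}{\mathcal M}
\newcommand{\oo}{\mathcal O}
\newcommand{\kk}{\mathfrak k}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Hopf-Rinow Theorem in Restricted Unitary Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $U_\Phi$ be the group of unitary operators which differ from $1$ by an element of the maximal ideal of a symmetric norm $\|\ \|_\Phi$, not equivalent to the operator norm. For a weakly closed $*$-algebra $\m$, consider the homogeneous space
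$$
\oo=U_\Phi/(U_\Phi\cap(1+\m))
$$
with its quotient Finsler metric. The components of the Sato Grassmannian are of this form, and so are the restricted flag and Stiefel manifolds and the $U_\Phi$-orbit of any family of operators. We prove that any two points of $\oo$ are joined by a minimal geodesic. For the Schatten $p$-norms with $p\ge\pi/2$, we prove that the geodesic generated by a minimal lifting $z$ has minimal length if the operator norm of $z$ is at most $\pi/2$, and that it is the only minimal curve if $\|z\|<\pi/2$. Neither the bound on $z$ nor the bound on $p$ can be improved. Finally, for $1<p<\infty$ we construct a connected Lie subgroup $K\subset U_p$ such that $U_p/K$ is complete and has two points which no minimal curve joins. Thus the endpoint problem of Andruchow, Larotonda and Recht has a positive answer for all unitary orbits, and a negative answer in general.
\end{abstract}

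\section{Introduction}

Let $\h$ be a complex Hilbert space and $\B(\h)$ its algebra of bounded operators. We write $\|\ \|$ for the operator norm, and $s_1(x)\ge s_2(x)\ge\dots$ for the singular values of a compact operator $x$. A symmetric norming function $\Phi$ \cite[Chapter III]{gk} determines the Banach ideal
$$
\B_\Phi=\{x\hbox{ compact}:\ \|x\|_\Phi=\sup_m\Phi(s_1(x),\dots,s_m(x),0,\dots)<\infty\},
$$
normalized so that $\Phi(1,0,\dots)=1$. We always assume that
\begin{equation}\label{phi}
\varphi(m)=\Phi(\underbrace{1,\dots,1}_{m},0,\dots)\to\infty ,
\end{equation}
which means that $\Phi$ is not equivalent to the supremum norm. The main examples are the Schatten classes $\B_p$, $1\le p<\infty$. The group
$$
U_\Phi=\{u\in\B(\h)\hbox{ unitary}:\ u-1\in\B_\Phi\}
$$
is a Banach-Lie group, whose Lie algebra is the space $\B_{\Phi,ah}$ of anti-hermitian elements of $\B_\Phi$. Fix a weakly closed $*$-subalgebra $\m\subset\B(\h)$, not necessarily unital. This paper is about the metric geometry of
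$$
\oo=U_\Phi/K_\m,\qquad K_\m=\{k\in U_\Phi:\ k-1\in\m\},
$$
endowed with the quotient of the norm $\|\ \|_\Phi$. If $\m$ is the commutant of a projection of infinite rank and corank, and the norm is the Hilbert-Schmidt norm, then $\oo$ is a connected component of the Sato Grassmannian.

In infinite dimension, completeness does not guarantee that two points are joined by a minimal curve \cite{grossman}, \cite{atkin}. Andruchow and Larotonda \cite{al} proved that such curves do exist in the Sato Grassmannian, for the $p$-norms with $p\ge2$. They also proved that the geodesic with codiagonal generator $z$ is minimal when $\|z\|\le\pi/2$. Grassmannians of other symmetrically normed ideals were treated in \cite[Appendix]{alv14}. These arguments depend on embedding projections in the unitary group as symmetries, and on the explicit description of a pair of subspaces. Neither tool is available for a general orbit.

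General homogeneous spaces of $U_p$, with $p$ even, were studied by Andruchow, Larotonda and Recht \cite{alr}. They proved completeness, and showed that a minimal lifting $z$ generates a minimal curve if $\|z\|_p\le\pi/4$. In \cite[Section 7]{alr} they single out the existence of minimal curves with given endpoints as the main open problem of the subject, and obtain a partial result. Existence is known for Stiefel manifolds of finite frames with the Euclidean metric, by reduction to finite dimension \cite{hm}, and for the operator norm under a compactness assumption on the isotropy group \cite{dmr2}. For the initial value problem, the radius $\pi/2$ was found for the operator norm by Dur\'an, Mata-Lorenzo and Recht \cite{dmr1}. Recently Larotonda \cite{lar26} obtained minimality for every unitarily invariant norm when $\dim\h<\infty$ and $\|z\|_\Phi<\pi/2$. That paper leaves aside uniqueness and the extension to operator ideals.

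The paper is organized as follows.

In section 2 we check that $\oo$ is a Banach manifold and list examples. In section 3 we recall how its distance is computed in the group.

In section 4 we prove the main result (Theorem \ref{hr}): \emph{for every $\m$ and every $\Phi$ as above, any two points of $\oo$ are joined by a minimal geodesic.} The difficulty is that a weak limit of unitaries need not be unitary. We take weak limits of their Cayley transforms instead. This is modelled on the Liv\v{s}ic map $U(n+m)\to U(n)$, which takes a corner of the Cayley transform and commutes with multiplication by $U(n)$ (see Neretin \cite{neretin}). We also extend the theorem of \cite{lar26} to infinite dimension (Proposition \ref{local}).

In section 5 we consider the $p$-norms with $p\ge\pi/2$. We prove (Theorem \ref{inicial}) that \emph{in every $\oo$, a minimal lifting $z$ generates a minimal curve if $\|z\|\le\pi/2$, and this curve is unique if $\|z\|<\pi/2$.} The hypotheses of \cite{alr} and \cite{lar26} bound the length of the curve. This one involves only the operator norm, as in the Grassmannian, so it allows arbitrarily long curves and improves on \cite{lar26} already for matrices. The statement is false for $p<\pi/2$. For $p=2$ we also give a uniqueness criterion in terms of the endpoints (Theorem \ref{borde}).

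In section 6 we show (Theorem \ref{contra}) that the Hopf-Rinow Theorem fails in $U_p/K$ for a certain connected abelian Lie subgroup $K$. So in the generality of \cite{alr} the answer to the endpoint problem is negative.

\section{Differentiable structure of $\oo$}

We shall often use Ky Fan's dominance principle \cite[Chapter III]{gk}: if $\sum_{j\le m}s_j(x)\le\sum_{j\le m}s_j(y)$ for all $m$, then $\|x\|_\Phi\le\|y\|_\Phi$.

For a unitary $u$ with $u-1$ compact, let $\log u$ be the logarithm with spectrum in $i(-\pi,\pi]$, and put
$$
\theta_j(u)=s_j(\log u)=2\arcsin\frac{s_j(u-1)}2,\qquad \ell(u)=\|\log u\|_\Phi .
$$
Each $\theta_j$ is continuous in the operator norm, and
\begin{equation}\label{cuerda}
\|u-1\|_\Phi\le\ell(u)\le\frac\pi2\|u-1\|_\Phi,\qquad \theta_j(u)\le\frac{\ell(u)}{\varphi(j)} .
\end{equation}
The function $\ell$ is invariant under inversion and conjugation, and $\ell(e^z)\le\|z\|_\Phi$ for $z\in\B_{\Phi,ah}$. The power series of the logarithm shows that, as $u\to1$,
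\begin{equation}\label{primerorden}
\ell(u)=\|u-1\|_\Phi+O(\|u-1\|_\Phi^2).
\end{equation}

By a \emph{Lie subgroup} we mean a closed subgroup $K\subset U_\Phi$ for which there is a closed complemented subspace $\kk\subset\B_{\Phi,ah}$ such that $e^{\kk}\subset K$, and $\log k\in\kk$ for all $k\in K$ near $1$. In this case $U_\Phi/K$ is a real analytic Banach manifold and $u\mapsto u\cdot o$ is a submersion, where $o$ is the class of $1$ \cite[Theorem 8.19]{upmeier}. In particular, piecewise $C^1$ curves have piecewise $C^1$ liftings.

\begin{prop}
$K_\m$ is a Lie subgroup with $\kk=\m\cap\B_{\Phi,ah}$, and $\log k\in\kk$ for every $k\in K_\m$.
\end{prop}
\begin{proof}
Clearly $K_\m$ is a closed subgroup which contains $e^{\kk}$. If $k\in K_\m$, then $\log k=f(k-1)$, where $f$ is continuous on the spectrum of $k-1$ and $f(0)=0$. Hence $\log k\in\kk$.

It remains to complement $\kk$. By the structure theorem for C$^*$-algebras of compact operators \cite[Section 1.4]{arveson}, there is a decomposition $\h=\h_0\oplus\bigoplus_i\h_i\otimes\mathbb C^{m_i}$, with $m_i<\infty$, in which the compact elements of $\m$ are exactly the compact operators of the form $0\oplus\bigoplus_ix_i\otimes1$. For $g=(g_i)$ in the compact group $\prod_iU(m_i)$ put $\hat g=0\oplus\bigoplus_i1\otimes g_i$. For compact $x$ let $E(x)=\int\hat gx\hat g^*\,dg$; the integrand is norm continuous. Then $E$ is a $*$-preserving projection onto the compact elements of $\m$, and it does not increase the sums $\sum_{j\le m}s_j$. Thus it restricts to a contractive projection of $\B_{\Phi,ah}$ onto $\kk$.
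\end{proof}

\begin{rem}\label{ejemplos}
The following spaces are of the form $\oo$. We always give them the manifold structure of the quotient.
\begin{enumerate}
\item The orbit $\{(uau^*)_{a\in\mathcal S}:u\in U_\Phi\}$ of any family $\mathcal S\subset\B(\h)$. Here $\m$ is the commutant of $\mathcal S\cup\mathcal S^*$.
\item In particular, the restricted flag manifolds, for which $\mathcal S$ is a finite or infinite chain of projections.
\item The Stiefel manifold $\{uv_0:u\in U_\Phi\}$ of a partial isometry $v_0$ with range projection $q$. Here $\m=(1-q)\B(\h)(1-q)$.
\end{enumerate}
\end{rem}

\section{Finsler metrics in $U_\Phi$ and $\oo$}

In this section $K$ is any Lie subgroup. The norm of the tangent vector $\frac{d}{dt}\big|_{t=0}\,ue^{tx}\cdot o$ is
$$
\inf\{\|x+y\|_\Phi:\ y\in\kk\}.
$$
We denote by $L$ the resulting length of piecewise $C^1$ curves, and by $d$ the rectifiable distance. Both are $U_\Phi$-invariant. A curve is \emph{minimal} if its length is the distance between its endpoints. An element $z\in\B_{\Phi,ah}$ is a \emph{minimal lifting} if $\|z\|_\Phi\le\|z+y\|_\Phi$ for all $y\in\kk$. In that case the curve $ue^{tz}\cdot o$, $t\in[0,1]$, has length $\|z\|_\Phi$, and we call it a \emph{geodesic}. For the $2$-norm these are the geodesics of the Levi-Civita connection \cite[Section 2]{alr}.

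For the orbit of a projection $q$, put $\epsilon=2q-1$. The codiagonal part $z=\frac12(x-\epsilon x\epsilon)$ of $x$ is a minimal lifting, and $xq-qx=z\epsilon$. So in this case the metric is the one used in \cite{al}.

Lemma \ref{triangular} and Proposition \ref{distancia} below are essentially known; see \cite{alv12}, \cite{alv14} for the first and \cite{alr}, \cite{lar19} for the second. We include short proofs.

\begin{lem}\label{triangular}
If $u,v\in U_\Phi$, then $\sum_{j\le m}\theta_j(uv)\le\sum_{j\le m}(\theta_j(u)+\theta_j(v))$ for all $m$. Hence $\ell(uv)\le\ell(u)+\ell(v)$ and $\|\log uv\|\le\|\log u\|+\|\log v\|$.
\end{lem}
\begin{proof}
Approximating $\log u$ and $y=\log v$ in norm by finite rank spectral truncations, we may suppose that $\dim\h<\infty$. By Rellich's theorem \cite[Chapter II]{kato}, the unitary matrices $ue^{ty}$ have eigenvalues $e^{i\phi_j(t)}$ and orthonormal eigenvectors $\xi_j(t)$ which are real analytic in $t$. Differentiation gives $i\phi_j'=\langle y\xi_j,\xi_j\rangle$. So for any set $I$ of $m$ indices, $\sum_{j\in I}|\phi_j'|\le\sum_{j\le m}s_j(y)$. The numbers $\theta_j(ue^{ty})$ are the distances from the $\phi_j(t)$ to $2\pi\mathbb Z$, rearranged, and the inequality follows by integrating over $[0,1]$.
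\end{proof}

Let $a,b\in\B_{\Phi,ah}$. Writing $e^ae^{\varepsilon b}=e^{(1-\varepsilon)a}(e^{\varepsilon a}e^{\varepsilon b})$ and using the lemma and (\ref{primerorden}), we get, as $\varepsilon\to0^+$,
\begin{equation}\label{esquina}
\ell(e^ae^{\varepsilon b})\le\|a\|_\Phi+\varepsilon\bigl(\|a+b\|_\Phi-\|a\|_\Phi\bigr)+O(\varepsilon^2).
\end{equation}

\begin{prop}\label{distancia}
The metric space $(U_\Phi/K,d)$ is complete, and
$$
d(u\cdot o,v\cdot o)=\inf_{k\in K}\ell(u^*vk).
$$
If the infimum is attained at $k$, then $z=\log(u^*vk)$ is a minimal lifting, and $ue^{tz}\cdot o$ is a minimal geodesic from $u\cdot o$ to $v\cdot o$.
\end{prop}
\begin{proof}
Denote the infimum by $\rho(u\cdot o,v\cdot o)$. It is a metric, by Lemma \ref{triangular}, the invariance of $\ell$, (\ref{cuerda}) and the closedness of $K$. For $z=\log(u^*vk)$, the curve $ue^{tz}\cdot o$ has length $\inf_{y\in\kk}\|z+y\|_\Phi\le\ell(u^*vk)$. This gives $d\le\rho$, and the last assertion will follow once $d=\rho$ is known.

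Let $\gamma$ be a $C^1$ curve with a $C^1$ lifting $\Gamma$. For $y\in\kk$ and $\varepsilon\to0^+$, (\ref{primerorden}) gives
$$
\rho(\gamma(t),\gamma(t+\varepsilon))\le\ell\bigl(\Gamma(t)^*\Gamma(t+\varepsilon)e^{\varepsilon y}\bigr)=\varepsilon\|\Gamma(t)^*\dot\Gamma(t)+y\|_\Phi+o(\varepsilon).
$$
Thus the upper right Dini derivative of the continuous function $\rho(\gamma(0),\gamma(t))$ is at most the speed of $\gamma$. Hence $\rho\le d$.

If $\sum d(x_n,x_{n+1})<\infty$, we can choose inductively $u_n$ with $u_n\cdot o=x_n$ and $\sum\ell(u_n^*u_{n+1})<\infty$. By (\ref{cuerda}), $u_n$ converges in $U_\Phi$. Therefore $x_n$ converges, and $d$ is complete.
\end{proof}

\section{Minimality of geodesics}

In this section and the next, $K=K_\m$. We must show that $\ell$ attains its infimum on each coset $uK$.

Fix $\beta\in(0,\pi)$ and $\omega=e^{i\beta}$. The Cayley transform
$$
C(v)=i(\omega+v)(\omega-v)^{-1}=2i\omega(\omega-v)^{-1}-i
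$$
is a bijection from the unitaries whose spectrum omits $\omega$ onto the bounded selfadjoint operators. On scalars, $C(e^{i\phi})=h(\phi)$, where $h(\phi)=\cot\frac{\beta-\phi}2$ is an increasing bijection from $(\beta-2\pi,\beta)$ onto $\mathbb R$. Weak convergence will refer to the weak operator topology.

\begin{lem}\label{producto}
Let $u,k,v,k_n$ be unitaries, with $u-1$ compact. If $C(k_n)\to C(k)$ and $C(uk_n)\to C(v)$ weakly, then $v=uk$.
\end{lem}
\begin{proof}
The resolvents $R_n=(\omega-k_n)^{-1}$ and $T_n=(\omega-uk_n)^{-1}$ converge weakly to $R=(\omega-k)^{-1}$ and $T=(\omega-v)^{-1}$. In particular they are bounded. The resolvent identity reads
$$
T_n-R_n=T_n(u-1)k_nR_n=T_n(u-1)(\omega R_n-1).
$$
Since $u-1$ is compact, $(u-1)(\omega R_n-1)$ converges \emph{strongly} to $(u-1)(\omega R-1)=(u-1)kR$. So we may pass to the weak limit, and obtain $T-R=T(u-1)kR$. On the other hand $T-R=T(v-k)R$. As $T$ and $R$ are invertible, $v-k=(u-1)k$.
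\end{proof}

\begin{lem}\label{angulos}
Let $v_n\in U_\Phi$ be such that $\theta_j(v_n)\to\sigma_j$ for each $j$, where $\sigma_j\to0$. Suppose that $\beta$ is larger than every $\sigma_j$ different from $\pi$. Then, along a subsequence, $C(v_n)$ is defined and converges weakly to $C(v)$, where $v$ is unitary, $v-1$ is compact, and $\theta_j(v)\le\sigma_j$ for all $j$.
\end{lem}
\begin{proof}
Let $J$ be the number of indices with $\sigma_j=\pi$. The argument of a spectral value of $v_n$ has modulus either at most $\theta_{J+1}(v_n)$, which tends to $\sigma_{J+1}<\beta$, or (if $J\ge1$) at least $\theta_J(v_n)$, which tends to $\pi$. Hence for large $n$ the spectra stay at a positive distance from $\omega$, and $C(v_n)$ is a bounded sequence. The compact operators $C(v_n)-h(0)$ are supported on a common separable subspace, so a subsequence of $C(v_n)$ converges weakly. Its limit is bounded and selfadjoint, hence equal to $C(v)$ for a unitary $v$.

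For a selfadjoint $A$, let $N(A,c)$ be the rank of its spectral projection on $(c,\infty)$. If $A_n\to A$ weakly, then $N(A,c)\le\liminf N(A_n,c)$. Indeed, let $F$ be a finite dimensional subspace of the range of that projection. Then $A-c$ is positive definite as a form on $F$. So is $A_n-c$ for large $n$, whence $N(A_n,c)\ge\dim F$.

For a unitary $w$, let $\nu(w,t)$ be the rank of its spectral projection on $\{e^{i\phi}:t<|\phi|\le\pi\}$. If $0<t<\beta$ and $C(w)$ is defined, the complementary arc corresponds to $[h(-t),h(t)]$, so
$$
\nu(w,t)=N(C(w),h(t))+N(-C(w),-h(-t)).
$$
Therefore $\nu(v,t)\le\liminf\nu(v_n,t)$. If $\sigma_j<t<\beta$, the right hand side is less than $j$. Since $\sigma_j\to0$, this shows that $v-1$ is compact. It also shows that $\theta_j(v)\le\sigma_j$ whenever $\sigma_j<\pi$. If $\sigma_j=\pi$ there is nothing to prove.
\end{proof}

\begin{prop}\label{compacidad}
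Let $u\in U_\Phi$ and $k_n\in K$, with $\ell(uk_n)$ bounded. Then there exists $k\in K$ such that
$$
\ell(uk)\le\liminf_n\ell(uk_n)\qquad\hbox{and}\qquad\|\log k\|\le\sup_n\|\log k_n\|.
$$
\end{prop}
\begin{proof}
By Lemma \ref{triangular}, $\ell(k_n)$ is also bounded. Passing to a subsequence, we may suppose that $\ell(uk_n)$ converges to its lower limit, and that $\theta_j(uk_n)\to\sigma_j$ and $\theta_j(k_n)\to\tau_j$ for every $j$. By (\ref{phi}) and (\ref{cuerda}), $\sigma_j$ and $\tau_j$ tend to $0$. So there is $\beta\in(0,\pi)$ larger than all the $\sigma_j$ and $\tau_j$ different from $\pi$.

Apply Lemma \ref{angulos} twice. Along a further subsequence, $C(k_n)\to C(k)$ and $C(uk_n)\to C(v)$ weakly, with $\theta_j(k)\le\tau_j$ and $\theta_j(v)\le\sigma_j$. By Lemma \ref{producto}, $v=uk$. For every $m$,
$$
\Phi(\theta_1(v),\dots,\theta_m(v),0,\dots)\le\Phi(\sigma_1,\dots,\sigma_m,0,\dots)\le\lim_n\ell(uk_n).
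$$
Thus $v\in U_\Phi$ and $\ell(v)\le\lim\ell(uk_n)$. Also $k=u^*v\in U_\Phi$ and $\|\log k\|\le\tau_1$.

Finally, $C(k_n)-h(0)$ is a continuous function of $k_n-1$ which vanishes at $0$, so it lies in $\m$. As $\m$ is weakly closed, $C(k)-h(0)\in\m$. In the same way $k-1$ is a continuous function of $C(k)-h(0)$ which vanishes at $0$. Hence $k\in K$.
\end{proof}

\begin{teo}\label{hr}
Any two points $x_0=u\cdot o$ and $x_1$ of $\oo$ are joined by a minimal geodesic. That is, there is a minimal lifting $z$ with $\|z\|\le\pi$ such that
$$
ue^z\cdot o=x_1\qquad\hbox{and}\qquad\|z\|_\Phi=d(x_0,x_1).
$$
\end{teo}
\begin{proof}
Write $x_1=v\cdot o$, and apply Proposition \ref{compacidad} to a minimizing sequence for $\inf_{k\in K}\ell(u^*vk)$. The infimum is attained, and Proposition \ref{distancia} finishes the proof.
\end{proof}

\begin{coro}
The Hopf-Rinow Theorem holds in the $U_p$-orbit of any family of bounded operators, and in the restricted flag and Stiefel manifolds of $U_p$, for all $1\le p<\infty$.
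\end{coro}

\begin{rem}
The proof uses (\ref{phi}), and also that $\B_\Phi$ contains every compact operator of finite norm. We make no claim for the closure of the finite rank operators when it is smaller than $\B_\Phi$, nor for the compact operators with the operator norm. In the latter case even minimal liftings may fail to exist \cite{bv}.
\end{rem}

Conversely, short geodesics are minimal. For matrices and $\|z\|_\Phi<\pi/2$ this is \cite[Theorem 1.1]{lar26}, and we adapt its proof. We use the following convexity result \cite[Theorem 2.2 and Lemma 2.3]{lar26}, which rests on work of Larotonda and Miglioli. If $z,w$ are anti-hermitian matrices with $\|z\|,\|w\|<\pi/2$, and $y=\log(e^{-z}e^w)$, then every unitarily invariant norm of $\log(e^ze^{sy})$ is a convex function of $s\in[0,1]$.

\begin{prop}\label{local}
If $z$ is a minimal lifting with $\|z\|_\Phi\le\pi/2$, then $e^{tz}\cdot o$, $t\in[0,1]$, is minimal.
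\end{prop}
\begin{proof}
By continuity we may suppose that $\|z\|_\Phi<\pi/2$. If the curve is not minimal, there is $k\in K$ such that $w=\log(e^zk)$ satisfies $\|w\|_\Phi<\|z\|_\Phi$. Then $\|z\|,\|w\|<\pi/2$, and $y=\log k=\log(e^{-z}e^w)$ lies in $\kk$ and has $\|y\|<\pi$. Apply the convexity result to finite rank truncations of $z$ and $w$ and to the norms $\sum_{j\le m}s_j$. Taking limits and using dominance,
$$
\ell(e^ze^{sy})\le(1-s)\|z\|_\Phi+s\|w\|_\Phi,\qquad s\in[0,1].
$$
On the other hand, the formula for the differential of the exponential gives $\log(e^ze^{sy})=z+sG(\ad z)y+O(s^2)$ in $\B_\Phi$, where $G(\lambda)=\lambda/(1-e^{-\lambda})$. The power series of $G$ is real, has constant term $1$, and converges at $\ad z$. So $G(\ad z)y=y+[z,b]$ with $b\in\B_{\Phi,ah}$, and
$$
\log(e^ze^{sy})=e^{-sb}(z+sy)e^{sb}+O(s^2).
$$
Since $z$ is a minimal lifting, $\ell(e^ze^{sy})\ge\|z\|_\Phi-O(s^2)$. For small $s$ this is a contradiction.
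\end{proof}

\section{$p$-norms}

For the Schatten norms, the condition on $\|z\|_\Phi$ can be replaced by a condition on $\|z\|$. No convexity along curves is needed, only a scalar inequality.

\begin{lem}\label{escalar}
Let $p\ge\pi/2$, $|\alpha|\le\pi/2$ and $\phi\in\mathbb R$. Then
$$
|\phi|^p-|\alpha|^p\ge p\,\sgn(\alpha)|\alpha|^{p-1}\sin(\phi-\alpha).
$$
The inequality is strict if $|\alpha|<\pi/2$ and $\phi\ne\alpha$.
\end{lem}
\begin{proof}
The case $\alpha=0$ is trivial, and by symmetry we may take $\alpha>0$. At $\phi=\pm\alpha$ we have $\sin(\phi-\alpha)\le0$. Since the sine is $1$-Lipschitz, $\sin(\phi-\alpha)\le|\phi|-\alpha$ whenever $|\phi|>\alpha$. For these $\phi$ the strict inequality follows from the strict convexity of $t^p$.

If $\phi=s\alpha$ with $-1\le s<1$, the inequality becomes
$$
\int_{|s|}^1t^{p-1}\,dt\le\frac{\sin((1-s)\alpha)}{\alpha}.
$$
The left side is non increasing in $p$. The right side is strictly decreasing in $\alpha\in(0,\pi/2]$, because $(1-s)\alpha\in(0,\pi]$. So it suffices to treat $p=\alpha=\pi/2$, that is, to show that
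$$
f(s)=\cos\frac{\pi s}2+s^{\pi/2}-1\ge0,\qquad 0\le s\le1.
$$
Put $a=\frac\pi2-1\in(0,1)$ and $g(s)=\log(s^{-a}\sin\frac{\pi s}2)$. The signs of $f'$ and $g$ are opposite. The function $sg'(s)=\frac{\pi s}2\cot\frac{\pi s}2-a$ decreases from $1-a$ to $-a$, while $g(0^+)=-\infty$ and $g(1)=0$. Hence $g$ is first negative and then positive on $(0,1)$. So $f$ first increases and then decreases, and $f(0)=f(1)=0$.
\end{proof}

\begin{teo}\label{inicial}
Let $\pi/2\le p<\infty$, and let $z\in\B_{p,ah}$ be a minimal lifting with $\|z\|\le\pi/2$. Then the geodesic $e^{tz}\cdot o$, $t\in[0,1]$, is minimal in $\oo$. If $\|z\|<\pi/2$, then up to reparametrization it is the only minimal curve joining its endpoints.
\end{teo}
\begin{proof}
Take an orthonormal basis with $z\xi_j=i\alpha_j\xi_j$, and define $S\in\B_{p/(p-1)}$ by $S\xi_j=\sgn(\alpha_j)|\alpha_j|^{p-1}\xi_j$. For selfadjoint $b\in\B_p$, the derivative of $\|z+isb\|_p^p$ at $s=0$ is $p\Tr(Sb)$. Since $z$ is a minimal lifting, $\Tr(Sb)=0$ whenever $ib\in\kk$.

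Let $k\in K$, and put $b=\frac1{2i}(k-k^*)$. Note that $ib\in\kk$. Write $\log(e^zk)=iw$, and let $\mu_j$ be the spectral measure of $w$ at the vector $\xi_j$. Then
$$
\int\sin(\phi-\alpha_j)\,d\mu_j(\phi)=\im\bigl(e^{-i\alpha_j}\langle e^zk\xi_j,\xi_j\rangle\bigr)=\langle b\xi_j,\xi_j\rangle .
$$
Integrating Lemma \ref{escalar} with respect to $\mu_j$ gives
$$
\langle|w|^p\xi_j,\xi_j\rangle-|\alpha_j|^p\ge p\,\sgn(\alpha_j)|\alpha_j|^{p-1}\langle b\xi_j,\xi_j\rangle .
$$
Summing over $j$,
\begin{equation}\label{clave}
\ell(e^zk)^p-\|z\|_p^p\ge p\Tr(Sb)=0 .
\end{equation}
By Proposition \ref{distancia} the geodesic is minimal.

Suppose now that $\|z\|<\pi/2$. Equality in (\ref{clave}) forces each $\mu_j$ to be the point mass at $\alpha_j$. Then $iw=z$ and $k=1$. So $e^z$ is the only minimizer of $\ell$ in $e^zK$.

Let $x$ be a point of a minimal curve $\gamma$ from $o$ to $e^z\cdot o$. By Theorem \ref{hr} there are $a_1,a_2\in\B_{p,ah}$ with
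$$
x=e^{a_1}\cdot o,\qquad e^z\cdot o=e^{a_1}e^{a_2}\cdot o,\qquad\|a_1\|_p=d(o,x),\qquad\|a_1\|_p+\|a_2\|_p=\|z\|_p.
$$
Then $\ell(e^{a_1}e^{a_2})\le\|z\|_p$, and so $e^{a_1}e^{a_2}=e^z$. Put $c=a_1+a_2$. By Lemma \ref{triangular} and (\ref{esquina}),
$$
\|z\|_p\le\ell(e^{a_1}e^{\varepsilon a_2})+(1-\varepsilon)\|a_2\|_p\le\|z\|_p+\varepsilon(\|c\|_p-\|z\|_p)+O(\varepsilon^2).
$$
Hence $\|c\|_p=\|z\|_p=\|a_1\|_p+\|a_2\|_p$. As $\B_p$ is strictly convex, $a_1=\tau c$ and $a_2=(1-\tau)c$ for some $\tau\in[0,1]$. Therefore $e^c=e^z$, and $z$ is obtained from $c$ by reducing its eigenvalues modulo $2\pi i$. Since $\|z\|<\pi$, a non trivial reduction would decrease the $p$-norm. So $c=z$. We have shown that $\gamma(t)=e^{\tau(t)z}\cdot o$, where $\tau(t)\|z\|_p=d(o,\gamma(t))$ is the length of $\gamma$ up to time $t$.
\end{proof}

\begin{coro}
If $\pi/2\le p<\infty$, two points of $\oo$ at distance less than $\pi/2$ are joined by a unique minimal curve.
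\end{coro}
\begin{proof}
The element $z$ of Theorem \ref{hr} satisfies $\|z\|\le\|z\|_p<\pi/2$.
\end{proof}

\begin{rem}
Both constants in Theorem \ref{inicial} are optimal. For the projective line, uniqueness is lost at $\|z\|=\pi/2$, and minimality is lost beyond this value.

Now let $1\le p<\pi/2$. Consider the reflections
$$
r(\psi)=\begin{pmatrix}\cos\psi&\sin\psi\\ \sin\psi&-\cos\psi\end{pmatrix},
$$
and choose $\psi\in(\pi/2,\pi)$ with $\cos\psi=-1/(2m)$. List as $r_0,\dots,r_{2m}$ one copy of $r(0)$ and $m$ copies of each of $r(\psi)$ and $r(-\psi)$, so that $\sum r_j=0$. Let $\m$ be the algebra of all $x\oplus\dots\oplus x$, $x\in M_2(\mathbb C)$, acting on $2m+1$ copies of $\mathbb C^2$. Put $S=\bigoplus r_j$ and $z=\frac{i\pi}2S$. The trace of $S$ against any element of $\m$ is zero, and $S$ is a symmetry. By H\"older's inequality $z$ is a minimal lifting, and $\|z\|=\pi/2$. For $k=\bigoplus(-ir(0))\in K$, the unitary $e^zk=\bigoplus r_jr(0)$ consists of one identity block and $2m$ rotations of angle $\pm\psi$. Since $\psi=\frac\pi2+\arcsin\frac1{2m}$,
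$$
\frac{\ell(e^zk)^p-\|z\|_p^p}{2(\pi/2)^p}=2m\Bigl(\Bigl(\frac{2\psi}\pi\Bigr)^p-1\Bigr)-1\longrightarrow\frac{2p}\pi-1<0\qquad(m\to\infty).
$$
So for large $m$ the geodesic is not minimal.
\end{rem}

In the Riemannian case, uniqueness can be read from the endpoints, again in terms of the operator norm alone.

\begin{teo}\label{borde}
Let $p=2$, and let $u\in U_2$ satisfy $\|u-1\|<2\sin(\pi/8)$. Then $o$ and $u\cdot o$ are joined by a unique minimal curve.
\end{teo}
\begin{proof}
The hypothesis says that $\|\log u\|<\pi/4$. Fix $r$ with $\|\log u\|<r<\pi/4$. By Proposition \ref{compacidad}, $\ell(uk)$ attains its minimum on the set $K_r=\{k\in K:\|\log k\|\le r\}$, say at $k$. Put $v=uk$ and $z=\log v$. By Lemma \ref{triangular}, $\|z\|<\pi/2$. In view of Theorem \ref{inicial}, it suffices to show that $z$ is a minimal lifting.

We claim that $\|\log k\|<r$. Otherwise $e^{ir}$ or $e^{-ir}$ is an eigenvalue of $k$. Suppose the first; the second case differs only in signs. Let $q\in\m$ be the eigenprojection, which has finite rank, and let $\xi$ be a unit vector in its range. For $s\ge0$ the operator $a=sk^*+u$ is invertible, and its numerical range lies in the open sector $|\arg\lambda|<r$. The same is then true of $a^{-1}$. Since $s+v=ak$,
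$$
\langle(s+v)^{-1}\xi,\xi\rangle=e^{-ir}\langle a^{-1}\xi,\xi\rangle
$$
has negative imaginary part. From $z=\int_0^\infty\bigl((s+1)^{-1}-(s+v)^{-1}\bigr)ds$ we get $\im\langle z\xi,\xi\rangle>0$. Hence $\|z-i\tau q\|_2<\|z\|_2$ for small $\tau>0$. By (\ref{esquina}), $\ell(ve^{-itq})<\ell(v)$ for small $t>0$. But $ke^{-itq}\in K_r$, a contradiction.

By the claim, if $y\in\kk$ then $ke^{\varepsilon y}\in K_r$ for small $\varepsilon$. Thus $\ell(e^ze^{\varepsilon y})\ge\|z\|_2$, and (\ref{esquina}) gives $\|z+y\|_2\ge\|z\|_2$.
\end{proof}

\section{A homogeneous space where the theorem fails}

Theorem \ref{hr} does not extend to all the isotropy groups allowed in \cite{alr}. As in the ellipsoid of \cite{grossman}, there will be a sequence of routes between two points whose lengths tend to an infimum which is not attained.

\begin{teo}\label{contra}
Let $1<p<\infty$, and let $\h$ be separable and infinite dimensional. There is a connected abelian Lie subgroup $K\subset U_p$ such that the complete space $U_p/K$ contains two points which are not joined by a minimal curve.
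\end{teo}
\begin{proof}
For $n\ge1$ put $d_n=\lfloor(2n)^p\rfloor+1$ and $c_n=d_n^{1/p}/(2n)$. Then $1<c_n\le2$ and $c_n\to1$. Choose $0<\eta_n<2^{-n-1}$ with $c_n(1-\eta_n)>1$, and integers $d_n'>\eta_n^{-p}$ and $d_0\ge4^p$. Let $q_0,q_n,q_n'$ be mutually orthogonal projections of ranks $d_0,d_n,d_n'$, with sum $1$.

For a real sequence $s$ with $|s|:=(\sum d_n'|s_n|^p)^{1/p}<\infty$ we have $|s_n|\le\eta_n|s|$. So we may define
$$
y(s)=\pi i\Bigl(\sum_ns_n\Bigr)q_0+2\pi i\sum_ns_n\Bigl(\frac{q_n}{2n}+q_n'\Bigr),
$$
and $2\pi|s|\le\|y(s)\|_p\le M|s|$ for some constant $M$. The space $\kk$ of these elements is closed. It is complemented in $\B_{p,ah}$, by the bounded projection $x\mapsto y(s)$ with $s_n=\Tr(q_n'x)/(2\pi id_n')$. Let $K=e^{\kk}$, a connected abelian group.

For $k\in K$ put $\ell'(k)=\|(1-q_0)\log k\|_p$. We claim that
\begin{equation}\label{afirmacion}
\hbox{if }\ell'(k)\le2\pi,\hbox{ then }k=e^{y(\varepsilon)}\hbox{ for a sequence }\varepsilon\hbox{ with }2\pi|\varepsilon|\le\ell'(k).
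\end{equation}
Write $k=e^{y(s)}$ and $s_n=a_n+\varepsilon_n$, with $a_n\in\mathbb Z$ and $|\varepsilon_n|\le1/2$. Only finitely many $a_n$ are non zero. The blocks $q_n'$ show that $2\pi|\varepsilon|\le\ell'(k)$, and in particular $|\varepsilon_n|\le\eta_n$. If some $a_n$ were not a multiple of $2n$, the block $q_n$ would give $\ell'(k)\ge2\pi c_n(1-\eta_n)>2\pi$. So $2n$ divides $a_n$ for all $n$. Then $e^{y(a)}=1$, and (\ref{afirmacion}) follows.

If $k\in K$ is close to $1$, the element $y(\varepsilon)$ in (\ref{afirmacion}) is small, and therefore $\log k=y(\varepsilon)\in\kk$. Thus $K$ is locally closed, hence closed, and it is a Lie subgroup.

Let $u=1-2q_0$. Suppose that $\ell(uk)\le2\pi$ for some $k\in K$. Then (\ref{afirmacion}) applies, and $|\sum\varepsilon_n|\le\sum\eta_n<1/2$. On the range of $q_0$, $uk$ is the scalar $-e^{\pi i\sum\varepsilon_n}$, whose argument has modulus greater than $\pi/2$. So $\ell(uk)>\frac\pi2d_0^{1/p}\ge2\pi$, a contradiction. Therefore
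\begin{equation}\label{estricta}
\ell(uk)>2\pi\qquad\hbox{for all }k\in K.
\end{equation}
If $s$ is the $n$-th unit vector, then $ue^{y(s)}=e^{(\pi i/n)q_n}$, and $\ell(ue^{y(s)})=2\pi c_n\to2\pi$. By Proposition \ref{distancia}, $d(o,u\cdot o)=2\pi$.

Let $\gamma$ be any piecewise $C^1$ curve from $o$ to $u\cdot o$, with a lifting $\Gamma$ starting at $1$. Let $b(t)$ be the element of $\kk$ which minimizes $\|\Gamma(t)^*\dot\Gamma(t)+b\|_p$. It exists and is piecewise continuous, because $\B_p$ is uniformly convex \cite{mccarthy}. Put $k(t)=\exp\int_0^tb$. Since $K$ is abelian, the speed of $\Gamma k$ in $U_p$ is $\|\Gamma^*\dot\Gamma+b\|_p$, which is the speed of $\gamma$. Proposition \ref{distancia}, applied to the trivial subgroup, gives $L(\gamma)\ge\ell(\Gamma(1)k(1))$. As $\Gamma(1)k(1)\in uK$, (\ref{estricta}) shows that $L(\gamma)>2\pi$.
\end{proof}

\end{document}
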